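\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{{\mathbb R}}

\title{\textbf{Minkowski's conditions for tilings with multiplicity:\\ a short proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider convex polytopes whose translates can be arranged to cover almost all of $\R^d$ exactly $k$ times. Gravin, Robins and Shiryaev proved that such a polytope, and each of its facets, has a center of symmetry. We give a proof of about one page, in which a single lemma is applied twice: once in $\R^d$, and once in the hyperplane of a facet. The only result quoted is Minkowski's classical theorem on facet volumes, which the earlier proofs also use. The same argument applies to weak tilings, where it replaces a Fourier-analytic proof.
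\end{abstract}

\section{Introduction}

Take a convex polytope $P\subset\R^d$, and place a translate of it at each point of a multiset $\Lambda$. The translates may overlap. If almost every point of space belongs to exactly $k$ of them, where $k$ is a positive integer, the arrangement is called a {\bf $k$-tiling}. No periodicity is required of $\Lambda$, and we ask what the existence of such an arrangement says about the shape of $P$.

For $k=1$ the answer is classical. Minkowski \cite{Min} found that a lattice tile and all of its facets have centers of symmetry, and Venkov \cite{Ven} and McMullen \cite{McM} went on to characterize all convex translational tiles. An account is given in Gruber's book \cite{Gru}. Gravin, Robins and Shiryaev \cite{GRS} showed that Minkowski's two conditions remain necessary for every $k$.

Their proof applies iterated boundary operators to $P$, along an orthogonal frame. An induction with two nested perturbations gives a signed count of the points of $\Lambda$ on the resulting faces. This count is converted into a relation between volumes by an estimate on spherical shells, an exponential growth bound and a pigeonhole argument. As Lev and Liu explain in \cite[Section 2.4]{LL}, these steps prove that the Hadwiger functionals of $P$ vanish, as in the earlier work of M\"urner \cite{Mur1,Mur2} and of Lagarias and Moews \cite{LM}. A variant using generalized functions is outlined in \cite[Section 5]{GRS}, and \cite{LL} gives another derivation when $\Lambda$ is a lattice.

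A different route comes from the work of Kolountzakis, Lev and Matolcsi on weak tilings \cite{KLM1,KLM2}. The more direct of their two proofs, which adapts to $k$-tilings, combines the zero-free regions for $\hat 1_P$ found by Greenfeld and Lev \cite{GL} with Wiener's lemma and a construction based on Fej\'er kernels.

Our purpose is to give a simpler proof of the full theorem.

\begin{theorem}[Gravin, Robins, Shiryaev]\label{main}
Let $P$ be a convex polytope that admits a $k$-tiling of $\R^d$. Then $P$ is centrally symmetric, and so is each facet of $P$.
\end{theorem}

We prove that a convex polytope $Q$ is centrally symmetric whenever
\[
\sum_{a\in A}1_{a+Q}-\sum_{b\in B}1_{b-Q}
\]
is constant almost everywhere, provided that $A$ is nonempty and that $A$ and $B$ do not grow too fast. A $k$-tiling is the case $B=\emptyset$. The gain from allowing reflected copies is that a facet of a symmetric tile satisfies the same hypothesis in its own hyperplane. We therefore need no frames, iterated boundary operators or Hadwiger functionals of higher codimension. To prove the statement we integrate against $e^{-\epsilon|x|}$. The multisets $A$ and $B$ then enter only through one positive factor, which cancels, so there are no shells or boundary terms to estimate.

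The general plan of cancelling opposite facets, averaging, and appealing to Minkowski's theorem is that of \cite{GRS} and its predecessors. In particular, Lemma \ref{crossing} is a signed form of \cite[Lemma 5.2]{GRS}, proved here directly. To the best of our recollection, the idea of comparing the translates of a facet and of its reflection within one hyperplane occurs in the classical treatment of $k=1$; see \cite{McM} and \cite[Section 32.2]{Gru}. Replacing large balls by a slowly decaying weight is a standard device of analysis. Our contribution is Lemma \ref{balance}, with its short proof, and the reduction of both assertions to it.

The argument also works when $\Lambda$ is replaced by a measure.

\begin{theorem}\label{weak}
Let $P\subset\R^d$ be a convex polytope, and let $\mu$ be a positive, locally finite Borel measure with at least one atom. If $1_P*\mu=1$ almost everywhere, then $P$ and its facets are centrally symmetric.
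\end{theorem}

For an atom of mass one, which is the case of a weak tiling, this is \cite[Theorem 2.2]{KLM2}. The proof given there adapts to any atom, so here too it is only the proof that we offer as new.

Section \ref{prelim} fixes the notation, and Section \ref{proofmain} contains the whole proof of Theorem \ref{main}. The later sections are not needed for it. In Section \ref{proofweak} we prove Theorem \ref{weak}, in Section \ref{bodies} we check that Theorem \ref{main} extends to convex bodies, and in Section \ref{open} we raise two questions.

\section{Definitions and preliminaries}\label{prelim}

A {\bf polytope} in $\R^n$ is always convex, with nonempty interior, and its {\bf facets} are its faces of dimension $n-1$. A set $S$ is {\bf centrally symmetric} if $-S$ is a translate of $S$. Multisets are countable, and sums over them are taken with multiplicity. Thus $P$ {\bf $k$-tiles} $\R^d$ with $\Lambda$ if
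\begin{equation}\label{tiling}
\sum_{\lambda\in\Lambda}1_{\lambda+P}=k\qquad\text{almost everywhere.}
\end{equation}
On a hyperplane of $\R^n$, integrals and the words ``almost everywhere'' (a.e.) refer to $(n-1)$-dimensional Lebesgue measure.

For a polytope $Q\subset\R^n$ and a unit vector $u$, let $Q^u$ be the face of $Q$ on which $\langle\,\cdot\,,u\rangle$ is largest. Its $(n-1)$-dimensional volume $V(Q^u)$ is zero unless it is a facet. Note that
\begin{equation}\label{faces}
(a+Q)^u=a+Q^u,\qquad (b-Q)^u=b-Q^{-u}.
\end{equation}

For $\epsilon>0$ we put $w(x)=e^{-\epsilon|x|}$. By the triangle inequality,
\begin{equation}\label{weight}
w(y)\,w(x)\le w(y\pm x)\le w(y)/w(x).
\end{equation}
We call a multiset $A$ {\bf thin} if $\sum_{a\in A}w(a)<\infty$ for every $\epsilon>0$. A thin multiset has finitely many elements in each bounded set, and its translates and submultisets are thin.

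\section{Proof of Theorem \ref{main}}\label{proofmain}

The first lemma says that when we cross a hyperplane, the tiles that we leave are balanced by the tiles that we enter. In both lemmas, $n\ge2$ and $u$ is any unit vector in $\R^n$.

\begin{lemma}\label{crossing}
Let $Q_i$ be polytopes in $\R^n$, only finitely many of which meet any bounded set, and let $c_i=\pm1$. If $\sum_i c_i1_{Q_i}$ is constant a.e., then on every hyperplane $H$ orthogonal to $u$,
\[
\sum_i c_i1_{Q_i^{u}}=\sum_i c_i1_{Q_i^{-u}}\qquad\text{a.e.}
\]
\end{lemma}

\begin{proof}
A facet that is not contained in $H$ meets $H$ in dimension at most $n-2$. Hence almost every $x\in H$ is the center of a small ball that misses all such facets of all the $Q_i$. The hyperplane $H$ cuts this ball into two open halves, on each of which every $1_{Q_i}$ is constant. On passing through $x$ in the direction $u$, we leave $Q_i$ exactly when $x\in Q_i^u$, and we enter $Q_i$ exactly when $x\in Q_i^{-u}$. Since $\sum_i c_i1_{Q_i}$ has the same value on both halves, the identity holds at $x$.
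\end{proof}

\begin{lemma}\label{balance}
Let $Q$ be a polytope in $\R^n$, and let $A$ and $B$ be thin multisets with $A\ne\emptyset$. If
\[
\sum_{a\in A}1_{a+Q}-\sum_{b\in B}1_{b-Q}
\]
is constant a.e., then $V(Q^u)=V(Q^{-u})$.
\end{lemma}

\begin{proof}
We apply Lemma \ref{crossing}, use (\ref{faces}), and move each negative sum to the other side. This shows that
\begin{equation}\label{key}
\sum_{a\in A}1_{a+Q^u}+\sum_{b\in B}1_{b-Q^u}
=\sum_{a\in A}1_{a+Q^{-u}}+\sum_{b\in B}1_{b-Q^{-u}}
\end{equation}
a.e.\ on every hyperplane orthogonal to $u$. Each of the countably many faces in (\ref{key}) lies in exactly one such hyperplane. Multiply (\ref{key}) by $w$, integrate over each of these hyperplanes, and add the results. All terms are nonnegative, so we obtain
\begin{equation}\label{integrated}
\int_{Q^u}W=\int_{Q^{-u}}W,\qquad\text{where}\quad
W(x)=\sum_{a\in A}w(a+x)+\sum_{b\in B}w(b-x).
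\end{equation}
By (\ref{weight}) we have $W(0)\,w(x)\le W(x)\le W(0)/w(x)$, and by hypothesis $0<W(0)<\infty$. Dividing (\ref{integrated}) by $W(0)$ therefore gives
\[
\int_{Q^u}e^{-\epsilon|x|}\,dx\ \le\ \int_{Q^{-u}}e^{\epsilon|x|}\,dx .
\]
As $\epsilon\to0$, this becomes $V(Q^u)\le V(Q^{-u})$. Replacing $u$ by $-u$ gives the reverse inequality.
\end{proof}

We now recall the one outside result that we use. It is Minkowski's uniqueness theorem \cite{Min} for the pair $Q$, $-Q$; see \cite[Corollary 18.1]{Gru}.

\begin{theorem}[Minkowski]\label{mink}
If a polytope $Q\subset\R^n$ satisfies $V(Q^u)=V(Q^{-u})$ for every unit vector $u$, then it is centrally symmetric.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Points and segments are centrally symmetric, so we may take $d\ge2$ for the first assertion and $d\ge3$ for the second. The multiset $\Lambda$ is thin, because (\ref{weight}) and (\ref{tiling}) give
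\begin{equation}\label{thin}
\Big(\sum_{\lambda\in\Lambda}w(\lambda)\Big)\int_Pw\ \le\
\sum_{\lambda\in\Lambda}\int_{\lambda+P}w\ =\ k\int_{\R^d}w\ <\ \infty .
\end{equation}
By Lemma \ref{balance}, with $A=\Lambda$ and $B=\emptyset$, and Theorem \ref{mink}, $P$ is centrally symmetric.

Translate $P$ and $\Lambda$ so that $P=-P$ and $0\in\Lambda$. Any facet of $P$ can be written as $P^u=p+Q$, where $Q$ is a polytope in $u^\perp\cong\R^{d-1}$. The opposite facet is then $P^{-u}=-p-Q$. Apply Lemma \ref{crossing} to (\ref{tiling}) on the hyperplane $p+u^\perp$, and translate by $-p$. Keeping only the facets that lie in this hyperplane, we get
\begin{equation}\label{wall}
\sum_{a\in A}1_{a+Q}=\sum_{b\in B}1_{b-Q}\qquad\text{a.e.\ on }u^\perp,
\end{equation}
where $A=\Lambda\cap u^\perp$ and $B=(\Lambda-2p)\cap u^\perp$. Both multisets are thin, and $0\in A$. By Lemma \ref{balance} and Theorem \ref{mink}, now in the space $u^\perp$, the facet $p+Q$ is centrally symmetric.
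\end{proof}

\begin{remark}
The argument cannot be repeated a third time. Once $Q=-Q$, the identity (\ref{wall}) may hold simply because $A=B$, and then it says nothing more about $Q$. This is as it should be, since the $24$-cell tiles $\R^4$ and has triangular $2$-faces.
\end{remark}

\section{Proof of Theorem \ref{weak}}\label{proofweak}

We follow Section \ref{proofmain}, with the divergence theorem in place of Lemma \ref{crossing}. A one-dimensional form of the first step, differentiating and then separating off the atoms, appears in \cite[Section 3.2]{KLM2}.

\begin{proof}
Call a positive Borel measure thin if $w$ is integrable against it for every $\epsilon>0$. The computation (\ref{thin}), with integrals in place of sums, shows that $\mu$ is thin. For a proper face $G$ of a polytope in $\R^n$, let $\sigma_G$ be $(n-1)$-dimensional Lebesgue measure on $G$.

Let $Q$ be a polytope in $\R^n$, $n\ge2$. Suppose that $\alpha$ and $\beta$ are thin, that $\alpha$ has an atom, and that $1_Q*\alpha-1_{-Q}*\beta$ is constant a.e. We claim that $Q$ is centrally symmetric. Differentiate in the direction of a unit vector $u$, in the sense of distributions. The divergence theorem gives the identity of measures
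\[
\sum_F\langle u,n_F\rangle\,(\sigma_F*\alpha+\sigma_{-F}*\beta)=0,
\]
where $F$ runs over the facets of $Q$ and $n_F$ is the outer unit normal. Let $H$ be a hyperplane orthogonal to $u$. If $n_F\ne\pm u$, then $\sigma_{\pm F}(H-y)=0$ for every $y$, so the term belonging to $F$ puts no mass on $H$. Hence
\begin{equation}\label{keymeasure}
\sigma_{Q^u}*\alpha+\sigma_{-Q^u}*\beta=\sigma_{Q^{-u}}*\alpha+\sigma_{-Q^{-u}}*\beta\qquad\text{on }H.
\end{equation}

Only countably many hyperplanes orthogonal to $u$ have positive $\alpha$-measure. Let $\alpha_u$ be the restriction of $\alpha$ to their union, and define $\beta_u$ in the same way. If $G\subset g+u^\perp$, then $(\sigma_G*\alpha)|_H=\sigma_G*(\alpha|_{H-g})$, and the sum of these measures over all $H$ is $\sigma_G*\alpha_u$. The same holds for $\beta$. So, on integrating $w$ against (\ref{keymeasure}) and summing over $H$, we obtain (\ref{integrated}) with
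\[
W(x)=\int w(y+x)\,d\alpha_u(y)+\int w(y-x)\,d\beta_u(y).
\]
Since $\alpha_u$ retains the atom of $\alpha$, we have $0<W(0)<\infty$. The rest of the proof of Lemma \ref{balance} applies unchanged, and Theorem \ref{mink} proves the claim.

As before, points and segments need no proof. The claim with $\alpha=\mu$ and $\beta=0$ shows that $P$ is centrally symmetric. Translate so that $P=-P$ and $\mu(\{0\})>0$, and write a facet as $P^u=p+Q$ with $Q\subset u^\perp$. By (\ref{keymeasure}) for $P$ and $\mu$, we have $\sigma_{p+Q}*\mu=\sigma_{-p-Q}*\mu$ on $p+u^\perp$. Passing to densities and translating by $-p$, we find that $1_Q*\alpha=1_{-Q}*\beta$ a.e.\ on $u^\perp$, where now $\alpha(E)=\mu(E)$ and $\beta(E)=\mu(E+2p)$ for Borel sets $E\subset u^\perp$. These measures are thin and $\alpha$ has an atom, so the claim shows that $Q$ is centrally symmetric.
\end{proof}

\section{From convex bodies to polytopes}\label{bodies}

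Theorem \ref{main} also holds for convex bodies, because a convex body $K$ that $k$-tiles is a polytope. This fact is stated without proof in \cite{GRS}, and we include an argument for completeness.

Assume that $d\ge2$ and $0\in\Lambda$. By (\ref{thin}), only finitely many tiles meet any bounded set. The points at which a convex body has more than one outer unit normal form a set of zero $(d-1)$-dimensional measure \cite[Section 2.2]{Sch}. So for $x$ in a dense subset of $\partial K$, the tiles having $x$ on their boundary have unique outer unit normals $n_1,\dots,n_m$ there, with $n_1$ belonging to $K$.

If $v$ is orthogonal to no $n_i$ and $t>0$ is small, then $x+tv$ is on the boundary of no tile, and it lies in the $i$-th of these tiles exactly when $\langle v,n_i\rangle<0$. The number of such $i$ is therefore independent of $v$. Moving $v$ across $n_1^\perp$ at a generic point, we see that $n_i=-n_1$ for some $i$. Thus $x$ lies in a tile whose interior is disjoint from $K$. Only finitely many such tiles touch $K$, and we choose for each a hyperplane separating it from $K$. These finitely many supporting hyperplanes cover a dense subset of $\partial K$, and hence all of it. So $K$ is a polytope.

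\section{Some open questions}\label{open}

We end with two questions that our proof leaves unanswered.

\medskip\noindent
1. \ Theorem \ref{mink} is usually derived from the equality case of the Brunn--Minkowski inequality. Can a center of symmetry be constructed directly from the hypothesis of Lemma \ref{balance}?

\medskip\noindent
2. \ What is the weakest condition on $\mu$ that can replace the atom in Theorem \ref{weak}?

\medskip
Some condition is needed, since a multiple of Lebesgue measure satisfies $1_P*\mu=1$ for any given $P$. For the symmetry of $P$ itself, Section \ref{proofweak} shows that it is enough for $\mu$ to give positive mass to some hyperplane parallel to each facet.

\begin{thebibliography}{99}

\bibitem{GRS} N. Gravin, S. Robins and D. Shiryaev, \emph{Translational tilings by a polytope, with multiplicity}, Combinatorica 32 (2012), 629--649. Statement numbers refer to arXiv:1103.3163.

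\bibitem{GL} R. Greenfeld and N. Lev, \emph{Fuglede's spectral set conjecture for convex polytopes}, Anal. PDE 10 (2017), 1497--1538.

\bibitem{Gru} P. M. Gruber, \emph{Convex and Discrete Geometry}, Springer, 2007.

\bibitem{KLM1} M. N. Kolountzakis, N. Lev and M. Matolcsi, \emph{Spectral sets and weak tiling}, arXiv:2209.04540.

\bibitem{KLM2} M. N. Kolountzakis, N. Lev and M. Matolcsi, \emph{Geometric implications of weak tiling}, arXiv:2506.23631.

\bibitem{LM} J. C. Lagarias and D. Moews, \emph{Polytopes that fill $\R^n$ and scissors congruence}, Discrete Comput. Geom. 13 (1995), 573--583.

\bibitem{LL} N. Lev and B. Liu, \emph{Multi-tiling and equidecomposability of polytopes by lattice translates}, Bull. Lond. Math. Soc. 51 (2019), 1079--1098; arXiv:1804.09920.

\bibitem{McM} P. McMullen, \emph{Convex bodies which tile space by translation}, Mathematika 27 (1980), 113--121.

\bibitem{Min} H. Minkowski, \emph{Allgemeine Lehrs\"atze \"uber die convexen Polyeder}, Nachr. Ges. Wiss. G\"ottingen (1897), 198--219.

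\bibitem{Mur1} P. M\"urner, \emph{Translative Parkettierungspolyeder und Zerlegungsgleichheit}, Elem. Math. 30 (1975), 25--27.

\bibitem{Mur2} P. M\"urner, \emph{Translative Zerlegungsgleichheit von Polytopen}, Arch. Math. 29 (1977), 218--224.

\bibitem{Sch} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, second edition, Cambridge University Press, 2014.

\bibitem{Ven} B. A. Venkov, \emph{On a class of Euclidean polyhedra} (in Russian), Vestnik Leningrad. Univ. Ser. Mat. Fiz. Him. 9 (1954), 11--31.

\end{thebibliography}

\end{document}
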